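\documentclass[aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Neutrino oscillations above black hole accretion disks: solution and angular instability of the matter-neutrino transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Above a black hole accretion disk the neutrino self interaction can cancel the matter potential.
Single angle computations find that neutrinos and antineutrinos then leave the electron flavor.
We solve this transition for three flavors, continuous energy spectra and either mass hierarchy.
We give the survival probability in closed form and prove, with an error bound, that a dense and slowly varying single angle gas follows it to complete conversion.
We also prove that this solution becomes unstable to anisotropic perturbations along the way, whatever the matter density.
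For two flavors we derive the growth rate for arbitrary spectra.
It accounts, with no adjustable parameter, for the time at which a published multi-angle computation loses the resonance.
\end{abstract}
\maketitle

\section{Introduction}
Accretion disks formed in stellar collapse and in compact object mergers are intense sources of electron neutrinos and antineutrinos.
Captures of these particles set the composition of the disk wind, so flavor transformation near the disk can change which elements are made.
Malkus, Kneller, McLaughlin and Surman \cite{MKMS} discovered such a transformation in three flavor, multi-energy, single angle computations.
Where the flux passes from antineutrino to neutrino dominance, both species convert almost completely.
They traced this to a cancellation between the matter and neutrino potentials, now called the matter-neutrino resonance (MNR).

The MNR has since been found in many merger models \cite{MMS,Zhu,Frensel}.
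It is called symmetric when both species convert and standard when only one does.
Malkus, Friedland and McLaughlin \cite{MFM} obtained survival probabilities for two flavors and one energy by assuming that the cancellation persists and dropping the vacuum term.
V\"a\"an\"anen and McLaughlin \cite{VM} applied these formulas to the symmetric case.
Wu, Duan and Qian \cite{WDQ}, building on Ref.~\cite{DFQ07}, kept the vacuum term and allowed continuous spectra in two flavors.
They assumed that each flavor isospin stays aligned or antialigned with its Hamiltonian, and compared the resulting implicit equations with numerical solutions.
In these works the evidence that the gas follows the proposed solution is numerical.

Multi-angle computations give less conversion \cite{Shalgar,Vlasenko}.
Padilla-Gay, Shalgar and Tamborra \cite{PST} found that even an isotropic gas can leave the resonance.
In their two flavor, monoenergetic examples a minute dipole perturbation grows exponentially in both hierarchies.
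The linear theory of such modes is well developed for states near flavor eigenstates \cite{Duan13,RS13,FR}, but a resonant state is strongly mixed.
To our knowledge its growth rate has not been derived, nor has it been determined whether some spectra or densities avoid the instability.

In this paper we address both questions analytically.
We show that the transition of Ref.~\cite{MKMS} carries the gas along the unique minimum of a conserved energy.
This gives a closed form for three flavors, vacuum terms included, and a proof that the gas follows it.
We then linearize the multi-angle equations about this mixed state and show that no matter density avoids the instability.

We use three ideas from earlier work: the flavor energy of a neutrino gas \cite{DFQ06}, its reduction to a gyroscopic pendulum \cite{Hannestad,DFCQ}, and the reversed sign of the self interaction for dipole modes \cite{Duan13,RS13}.
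Our adiabatic estimate adapts the classical device of correcting the energy by a term linear in the sweep rate.

In section \ref{model} we define two models and in section \ref{neutrinos} we give the evolution equations.
Section \ref{calculation} constructs the solution and states the results, which are proved in section \ref{analysis}.
Section \ref{nucleo} concerns nucleosynthesis and section \ref{conclusions} contains our conclusions.

\section{Disk Model}\label{model}

\subsection{General Features}
We consider disks that emit only electron flavor, with normalized spectra $f(E)$ for neutrinos and $\bar f(E)$ for antineutrinos.
In the single angle treatment of Ref.~\cite{MKMS}, the geometry enters through two positive functions of the distance $t$ along a trajectory.
These are the potentials $\mu(t)$ and $\bar\mu(t)$ produced by the two species.
The unoscillated neutrino potential is $V=\mu-\bar\mu$, and the matter potential is $\lambda=\sqrt2G_FN_e>0$.
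A hot, compact antineutrino disk makes $V$ negative near the surface, and a larger neutrino disk makes it positive farther out.
We write $\mu_0$ for the common value of $\mu$ and $\bar\mu$ at the crossing.

We label neutrinos by $q=E$ and antineutrinos by $q=-E$.
Brackets $\langle\cdots\rangle$ denote the average with weight $(f+\bar f)/2$.
With $\delta m^2>0$ the largest mass splitting, we define
\begin{equation}
\omega=\left\langle\frac{\delta m^2}{2|q|}\right\rangle,\qquad \kappa=\sqrt{2\mu_0\omega}.
\end{equation}
Near a disk $\omega\ll\kappa\ll\mu_0$.

\subsection{Two Models}
Model C describes the crossing.
It has three flavors and arbitrary fixed spectra with $\langle|q|^{-n}\rangle<\infty$ for some $2<n\le4$.
Fermi-Dirac spectra allow every $n<3$, and spectra with a low energy cutoff allow $n=4$.
Across the crossing region, $0\le t\le T$, we take $\lambda$ constant and
\begin{equation}
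\mu=\mu_0+\kappa\,m(t/T),\qquad \bar\mu=\mu_0+\kappa\,\bar m(t/T).
\end{equation}
Here $m$ and $\bar m$ are any $C^2$ functions for which $V$ increases from $V_i\le-\kappa$ to $V_f>0$.
The ratio $\lambda/\kappa$ is fixed but arbitrary.
The small parameters are
\begin{equation}
\epsilon=\frac1{\kappa T}\le1,\qquad \delta=\frac\omega\kappa\le1,
\end{equation}
and we require $\omega T\le L$ for an arbitrary fixed number $L$.

Model M is the two flavor, monoenergetic system of Refs.~\cite{MFM,VM}.
In it $\lambda$, $\mu$ and $\bar\mu$ are arbitrary positive $C^2$ functions of $t/T$, with no restriction on the density or on $\omega T$.
It contains both the standard and the symmetric MNR.

\section{Neutrinos}\label{neutrinos}
Let $\rho_q$ be the density matrix of a neutrino, or the complex conjugate of that of an antineutrino.
Let $dw=\mu f\,dE$ for $q>0$ and $dw=-\bar\mu\bar f\,dE$ for $q<0$, so that $\int dw=V$.
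The single angle equations are
\begin{equation}
i\dot\rho_q=\left[\frac{\mathsf M}{2q}+h,\rho_q\right],\qquad h=\lambda\Pi+J,\qquad J=\int\rho_q\,dw .
\label{eom}
\end{equation}
Here $\Pi$ projects on the electron flavor, and $\mathsf M$ is the mass squared matrix with its lowest eigenvalue subtracted.
In model C we start from $\rho_q(0)=\Pi$.

We assume that the masses are distinct and that every mixing element $U_{ei}$ is nonzero.
A constant unitary rotation of the $\mu$ and $\tau$ flavors removes $\theta_{23}$ and the CP phase, so we take $\mathsf M$ real.
We set
\begin{equation}
K=\frac{\kappa^2}{\delta m^2}\mathsf M,\qquad \tau_q=\frac{\delta m^2}{2q\kappa^2},
\end{equation}
so that $\mathsf M/2q=\tau_qK$ and $\langle|\tau_q|\rangle=\delta/\kappa$.
The eigenvalues $k_i$ of $K$ lie in $[0,\kappa^2]$.
Matrix norms are Frobenius norms.

To test the single angle approximation we use a gas with isotropic number densities, in which flavor may depend on position and on the direction $\mathbf v$:
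\begin{equation}
i(\partial_t+\mathbf v\cdot\nabla)\rho_{q\mathbf v}=[\tau_qK+h_{\mathbf v},\rho_{q\mathbf v}],\qquad
h_{\mathbf v}=\lambda\Pi+\int\frac{d\mathbf v'}{4\pi}(1-\mathbf v\cdot\mathbf v')J_{\mathbf v'},
\label{multi}
\end{equation}
with $J_{\mathbf v}=\int\rho_{q\mathbf v}\,dw$.
Every solution of Eq.~(\ref{eom}) solves Eq.~(\ref{multi}) exactly.
We call a state unstable if the equations linearized about it, with the potentials held fixed, have an exponentially growing solution.

For two flavors we also write $\rho_q=(1+\boldsymbol\sigma\cdot\mathbf P_q)/2$, so that
\begin{equation}
\dot{\mathbf P}_q=\mathbf H_q\times\mathbf P_q,\qquad \mathbf H_q=\omega_q\mathbf B+\mathbf h,\qquad
\mathbf h=\lambda\mathbf e_3+\mathbf J,\qquad \mathbf J=\int\mathbf P_q\,dw .
\end{equation}
Here $\omega_q=\delta m^2/2q$ and $\mathbf B=(\sin2\theta,0,-\cos2\theta)$.
We take $0<\theta<\pi/2$, with $\theta>\pi/4$ for the inverted hierarchy.

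\section{Calculation}\label{calculation}
We first construct the state that the gas will follow in model C.
For real $\eta$, let $x$ be the lowest eigenvalue of $K+\eta\Pi$, with unit eigenvector $\psi_*$, and put $p_*=\psi_*^\dagger\Pi\psi_*$.
This eigenvalue is simple.
Otherwise its eigenspace would contain a vector with no electron component, and that vector would be an eigenvector of $K$, contrary to $U_{ei}\ne0$.
The same assumption gives $0<p_*<1$.

Since $x(\eta)$ is concave and $p_*=dx/d\eta$, the function $p_*(\eta)$ decreases, from $1$ at $\eta=-\infty$ to $0$ at $\eta=+\infty$.
The equation
\begin{equation}
\eta=\lambda\left[V+\lambda(2p_*-1)\right]
\label{self}
\end{equation}
therefore has one solution $\eta(V)$, which is smooth and increasing.
It defines $\rho_*(V)=\psi_*\psi_*^\dagger$, and we take $\psi_*$ real.

The eigenvalue equation gives $\psi_*\propto(K-x)^{-1}|\nu_e\rangle$.
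In terms of
\begin{equation}
S_j(x)=\sum_i\frac{|U_{ei}|^2}{(k_i-x)^j}
\end{equation}
it reads $\eta=-1/S_1$, and so
\begin{equation}
p_*=\frac{S_1^2}{S_2},\qquad V=\lambda(1-2p_*)-\frac1{\lambda S_1}.
\label{closed}
\end{equation}
The parameter $x$ runs from $-\infty$ to the first zero $x_\infty$ of $S_1$.
The singularity at $x=0$ is removable.
As $V\to+\infty$, $p_*$ falls like $V^{-2}$ and $\psi_*$ tends to the lower eigenvector of the $\mu\tau$ block of $\mathsf M$.

For two flavors the parameter can be eliminated:
\begin{equation}
V=\lambda(1-2p_*)+\frac{\kappa^2}{\lambda}\left[\cos2\theta+\frac{(1-2p_*)\sin2\theta}{2\sqrt{p_*(1-p_*)}}\right].
\label{closed2}
\end{equation}
When $\lambda\gg\kappa$ the first term dominates and gives the cancellation solution of Refs.~\cite{MFM,VM} near the crossing.
When $\lambda\ll\kappa$ the second term dominates and gives a synchronized MSW transition \cite{PRS,ABB} with frequency $\kappa^2/V$.

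We establish four results.
\begin{enumerate}[(i)]
\item \label{r1} \emph{Complete conversion.} In model C the solution of Eq.~(\ref{eom}) satisfies, for all $0\le t\le T$,
\begin{equation}
\left\langle\|\rho_q(t)-\rho_*(V(t))\|^2\right\rangle^{1/2}\le C_0\sqrt{\frac{\kappa}{|V_i|}}+C\left(\epsilon+\delta^{(n-2)/4}\right).
\label{main}
\end{equation}
The constant $C$ is independent of $\epsilon$ and $\delta$.
The constant $C_0$ depends only on $K/\kappa^2$, $\lambda/\kappa$ and $V_f/\kappa$, and in particular not on $V_i$.
Choosing $V_f$ large, then $|V_i|$ large, and then $\epsilon$ and $\delta$ small makes the final survival probabilities of both species arbitrarily small.

\item \label{r2} \emph{Arbitrary densities.} In model M the flavor energy has a unique, nondegenerate global minimum for all $\lambda$, $\mu$ and $\bar\mu$.
For large $T$, a gas that starts a small distance $y_0$ from this minimum stays within $C(y_0+T^{-1/2})$ of it.
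The standard and the symmetric MNR are both paths of this minimum.

\item \label{r3} \emph{Instability at every matter density.} In the dense limit $\delta\to0$ of model C, the state $\rho_*$ is unstable to a homogeneous dipole perturbation on an open interval of $V$ around a point where $V=\frac67\lambda(1-2p_*)$.
This holds for every $\lambda/\kappa$ and all masses and mixings allowed in section \ref{neutrinos}.

\item \label{r4} \emph{Growth rate.} Consider any family of stationary two flavor states with fixed spectra and $\langle q^{-2}\rangle<\infty$.
Let $\lambda$, $\mu$ and $\bar\mu$ tend to infinity in fixed proportion, and let the potentials cancel, in the sense that $\mathbf h$ stays bounded.
Suppose that $W/\mu$ has a nonzero limit, where
\begin{equation}
W=\sin2\theta\int\omega_q\,\mathbf P_q\cdot\mathbf e_1\,dw .
\end{equation}
If $W>0$, the state is unstable already in the single angle equations, with rate $\Gamma\simeq\sqrt W$.
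If $W<0$, it has growing anisotropic modes at each fixed $k^2/|W|<1$, where $k$ is the wave number.
To leading order their rate obeys
\begin{equation}
k^2=|W|\left(1-\frac\Gamma k\arctan\frac k\Gamma\right),\qquad \Gamma(k=0)=\sqrt{|W|/3}.
\label{rate}
\end{equation}
\end{enumerate}

\section{Analysis}\label{analysis}
The first two subsections prove result (\ref{r1}).
In them we use units with $\kappa=1$, so that $\mu_0=1/2\delta$, $T=1/\epsilon\le L/\delta$ and $\langle|\tau_q|^n\rangle\le C\delta^n$.
Constants $C$, and those implied by $O(\cdot)$, do not depend on $\epsilon$ or $\delta$.

\subsection{Reduction to One Flavor State}\label{reduction}
The flavor energy and its exact rate of change under Eq.~(\ref{eom}) are
\begin{equation}
\mathcal E=\tfrac12\Tr h^2+\int\tau_q\Tr(K\rho_q)\,dw,\qquad
\dot{\mathcal E}=\int\Tr[(h+\tau_qK)\rho_q]\,d\dot w .
\label{energy}
\end{equation}
The second term of $\mathcal E$ is nonnegative and bounded, and $|\dot{\mathcal E}|\le C\epsilon(1+\|h\|)$.
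Gronwall's inequality then gives $\|h\|\le C$ on $[0,T]$.

Let $\rho$ be a test neutrino that feels only $h$, so that $i\dot\rho=[h,\rho]$ and $\rho(0)=\Pi$.
Define $\sigma=\langle\|\rho_q-\rho\|^2\rangle^{1/2}$ and $Y=J-V\rho=\int(\rho_q-\rho)\,dw$.
The matrix $Y$ is bounded because $h$ is.
From $\int\tau_q\,dw=1+O(\delta)$ and the Cauchy-Schwarz inequality,
\begin{equation}
i\dot Y=[h,Y]+[K,\rho]+R,\qquad \|R\|\le C(\delta+\sigma).
\label{Y}
\end{equation}
The combination $r_q=\rho_q-\rho-\tau_qY$ vanishes initially and obeys
\begin{equation}
i\dot r_q=[h+\tau_qK,r_q]+\tau_q^2[K,Y]-\tau_qR .
\end{equation}
The first term preserves the norm.
Integrating the others, and using $T\le L/\delta$ and $\|\rho_q-\rho\|\le\sqrt2$, we find
\begin{equation}
\|\rho_q-\rho\|\le C|\tau_q|\left(1+\int_0^t\sigma\,dt'\right)+C\min(1,\tau_q^2/\delta).
\end{equation}
Since $\min(1,y)^2\le y^{n/2}$ for $n\le4$, averaging gives $\sigma\le C\delta^{n/4}+C\delta\int_0^t\sigma\,dt'$.
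Hence
\begin{equation}
\sigma\le C\delta^{n/4}.
\label{sigma}
\end{equation}

Write $Q=1-\rho$, $p=\Tr\Pi\rho$ and $\delta_n=\delta^{(n-2)/2}$, and note that $\delta+\sigma\le C\delta_n$.
Because $\rho_q$ and $\rho$ are pure, the blocks $\rho(\rho_q-\rho)\rho$ and $Q(\rho_q-\rho)Q$ each have norm $\|\rho_q-\rho\|^2/2$.
The corresponding blocks of $Y$ are thus $O(\sigma^2/\delta)=O(\delta_n)$.
With $h_\perp=\rho hQ+Qh\rho$ this means
\begin{equation}
h=(V+\lambda p)\rho+\lambda Q\Pi Q+h_\perp+O(\delta_n).
\label{blocks}
\end{equation}
Equation (\ref{energy}) becomes
\begin{gather}
\mathcal E=\tfrac12\|h_\perp\|^2+U(\rho)+O(\delta_n),\qquad \dot{\mathcal E}=\dot V(V+\lambda p)+O(\epsilon\delta_n),\\
U(\rho)=\Tr K\rho+\tfrac12(V+\lambda p)^2+\tfrac12\lambda^2(1-p)^2 .
\end{gather}
The identities $[h,J]=\lambda[\Pi,h]$ and $[\Pi,Q\Pi Q]=(p-1)[\Pi,\rho]$ give
\begin{equation}
\dot h=-i\big[K+\lambda(V+\lambda(2p-1))\Pi,\rho\big]-i\lambda[\Pi,h_\perp]+\dot V\rho+O(\delta_n),\qquad h_\perp=i[\dot\rho,\rho].
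\label{hdot}
\end{equation}
The second relation is exact, and $\|\dot\rho\|=\|h_\perp\|$.

\subsection{Following the Minimum}\label{following}
Let $H_*=K+\eta(V)\Pi$ and $Q_*=1-\rho_*$.
Let $\Lambda$ be the restriction of $H_*-x$ to the range of $Q_*$, and let $\gamma>0$ be its smallest eigenvalue.
Put $D=\rho-\rho_*$, $\Delta p=p-p_*$ and $U_*=U(\rho_*)$.
By Eq.~(\ref{self}),
\begin{equation}
U(\rho)-U_*=\Tr H_*D+\lambda^2(\Delta p)^2
\end{equation}
holds exactly.
Since $\Tr H_*D\ge\gamma\Tr Q_*\rho=\gamma\|D\|^2/2$,
\begin{equation}
F\equiv\tfrac12\|h_\perp\|^2+U(\rho)-U_*\ge\tfrac12\|h_\perp\|^2+\tfrac12\gamma\|D\|^2+\lambda^2(\Delta p)^2 .
\label{coercive}
\end{equation}
Thus $\rho_*$ is the unique global minimum of $U$, and it remains to bound $F$.
As $dU_*/dV=V+\lambda p_*$,
\begin{equation}
\frac d{dt}(\mathcal E-U_*)=\lambda\dot V\Delta p+O(\epsilon\delta_n).
\label{work}
\end{equation}
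We next show that $\Delta p$ is a total derivative, up to small terms.

Split $\Pi=\Pi_d+\Pi_o$ into its block diagonal and off-diagonal parts with respect to $\rho_*$, and define
\begin{equation}
\zeta=\Lambda^{-1}Q_*\Pi\psi_*,\qquad Z=i(\psi_*\zeta^T-\zeta\psi_*^T),\qquad N=-i[Z,\Pi].
\end{equation}
Direct multiplication gives $-i[Z,H_*]=\Pi_o$ and $\beta\equiv\Tr N\rho_*=2\zeta^T\Lambda\zeta\ge0$.
Set
\begin{equation}
\Xi=\frac{\Tr Zh-i\lambda\Tr([\rho_*,N]\rho)}{1+2\lambda^2\beta}.
\end{equation}
The matrices multiplying $h$ and $\rho$ here are antisymmetric.
By Eqs.~(\ref{blocks}) and (\ref{coercive}), $h$ and $\rho$ are within $O(\sqrt F+\delta_n)$ of real symmetric matrices.
Therefore $\Xi$, its explicit derivative $\partial_V\Xi$, and $\Tr Z\rho$ are all $O(\sqrt F+\delta_n)$.

At fixed $Z$, the two commutators in Eq.~(\ref{hdot}) contribute
\begin{equation}
\Tr\Pi_oD+2\lambda^2\Delta p\,(\beta+\Tr ND)+\lambda\Tr Nh_\perp
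\end{equation}
to the derivative of $\Tr Zh$.
Write $h_\perp=i[\dot\rho,\rho_*]+i[\dot\rho,D]$.
The first piece is canceled by the derivative of the second term of $\Xi$.
Using $\Tr\Pi_oD=\Delta p-\Tr\Pi_dD$, we obtain
\begin{equation}
\Delta p-\dot\Xi=\frac{\Tr\Pi_dD-2\lambda^2\Delta p\Tr ND-i\lambda\Tr(N[\dot\rho,D])}{1+2\lambda^2\beta}+O(\epsilon\sqrt F+\delta_n).
\label{corrector}
\end{equation}
The matrix $Q_*\Pi Q_*$ has largest eigenvalue $1-p_*$, so $\Tr\Pi_dD\le(1-2p_*)\|D\|^2/2$.
By Eq.~(\ref{coercive}) the other two terms in the numerator total at most $(2\sqrt2+4)\lambda\|N\|F/\sqrt\gamma$.
The fraction is thus at most $\phi F$, where
\begin{equation}
\phi(V)=\frac{\max(0,1-2p_*)}{\gamma}+\frac{7\lambda\|N\|}{\sqrt\gamma}.
\end{equation}
As $V\to-\infty$, the eigenvalues of $\Lambda$ grow like $\lambda|V|$, while $1-p_*$ and $\|N\|$ are $O(V^{-2})$.
Hence $I=\lambda\int_{-\infty}^{V_f}\phi\,dV$ is finite.

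Now let $\Phi=\mathcal E-U_*-\lambda\dot V\Xi$.
Since $\dot V=O(\epsilon)$, we have $|\Phi-F|\le F/2+C(\epsilon^2+\delta_n)$.
Since $\dot V\ge0$ and $\ddot V=O(\epsilon^2)$, Eqs.~(\ref{work}) and (\ref{corrector}) give
\begin{equation}
\dot\Phi\le\lambda\dot V\phi F+C\epsilon^2\sqrt F+C\epsilon\delta_n
\le2(\lambda\dot V\phi+\epsilon)\Phi+C\epsilon(\epsilon^2+\delta_n).
\end{equation}
The last step uses $C\epsilon^2\sqrt F\le\epsilon F+C^2\epsilon^3/4$.
Gronwall's inequality yields
\begin{equation}
F(t)\le3e^{2I+2}F(0)+C(\epsilon^2+\delta_n).
\label{Fbound}
\end{equation}

Initially $\rho=\Pi$ and $h_\perp=0$, so $F(0)\le\|\Lambda\|(1-p_*)+\lambda^2(1-p_*)^2$.
This is at most $1/|V_i|$ times a constant that depends only on $K$ and $\lambda$.
The gap $\gamma$ is bounded below on $(-\infty,V_f]$.
Equations (\ref{sigma}), (\ref{coercive}) and (\ref{Fbound}) now give Eq.~(\ref{main}).

\subsection{Arbitrary Densities}\label{twospin}
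In model M, with unit vectors $\mathbf P$ and $\bar{\mathbf P}$, we use the energy
\begin{equation}
\mathcal E=\tfrac12|\lambda\mathbf e_3+\mu\mathbf P-\bar\mu\bar{\mathbf P}|^2+\omega\mathbf B\cdot(\mu\mathbf P+\bar\mu\bar{\mathbf P}).
\end{equation}
The equations of motion are $\mu\dot{\mathbf P}=\nabla_{\mathbf P}\mathcal E\times\mathbf P$ and $\bar\mu\dot{\bar{\mathbf P}}=-\nabla_{\bar{\mathbf P}}\mathcal E\times\bar{\mathbf P}$.
Write $\mathbf P=(X\cos\varphi,X\sin\varphi,z)$ with $X=\sqrt{1-z^2}$, and likewise for $\bar{\mathbf P}$.
The phases enter $\mathcal E$ through
\begin{equation}
\omega\sin2\theta\,(\mu X\cos\varphi+\bar\mu\bar X\cos\bar\varphi)-\mu\bar\mu X\bar X\cos(\varphi-\bar\varphi).
\end{equation}
For $X,\bar X>0$ this has a unique, nondegenerate minimum at $\varphi=\bar\varphi=\pi$.
There, apart from terms affine in $z$ and $\bar z$,
\begin{equation}
\mathcal E=-\omega\sin2\theta\,(\mu X+\bar\mu\bar X)-\mu\bar\mu\,(z\bar z+X\bar X).
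\end{equation}

The first term has a positive definite Hessian, and its infinite slope at the boundary keeps the minimum inside the square $|z|,|\bar z|<1$.
The second term is convex, a fact known from the study of quantum fidelity \cite{Mendonca}.
Indeed the Hessian of $-(z\bar z+X\bar X)$ has diagonal entries $\bar X/X^3$ and $X/\bar X^3$, and determinant $[1-(z\bar z+X\bar X)^2]/(X\bar X)^2\ge0$.
Mixed derivatives between the phases and $z,\bar z$ vanish at $\varphi=\bar\varphi=\pi$.
The global minimum is therefore unique and nondegenerate, and it varies smoothly with the potentials.

Let $y$ be the displacement from the minimum, so that $F=\mathcal E-\mathcal E_{\min}$ is comparable to $|y|^2$.
For small $y$,
\begin{equation}
\dot F=T^{-1}\left[\ell\cdot y+O(|y|^2)\right],\qquad \dot y=\mathcal Ay+O(|y|^2+T^{-1}),
\end{equation}
where the vector $\ell$ and the matrix $\mathcal A$ depend on $t/T$.
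Nondegeneracy makes $\mathcal A$ invertible.
The derivative of $F-T^{-1}\ell\cdot\mathcal A^{-1}y$ is then $O(|y|^2/T+T^{-2})$, and Gronwall's inequality gives $|y|^2\le C(y_0^2+T^{-1})$.
This bound also keeps $y$ small, as the expansion requires.

As $\omega\to0$ the minimum tends to a state that minimizes $|\mathbf h|$.
The length of $\mathbf J$ can be anything between $|V|$ and $\mu+\bar\mu$, so the electron flavor probabilities are
\begin{equation}
(p,\bar p)=
\begin{cases}
(1,1), & V\le-\lambda,\\[2pt]
\left(\dfrac{\bar\mu^2-(\mu-\lambda)^2}{4\lambda\mu},\ \dfrac{(\bar\mu+\lambda)^2-\mu^2}{4\lambda\bar\mu}\right), & |V|<\lambda<\mu+\bar\mu,\\[8pt]
(0,0), & V\ge\lambda,\\[2pt]
(0,1), & \lambda\ge\mu+\bar\mu .
\end{cases}
\label{MFMformula}
\end{equation}
The second line is the formula of Ref.~\cite{MFM}.
A symmetric MNR runs from the first line to the third, and a standard MNR from the first to the fourth.
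This proves result (\ref{r2}).
Passage from the third line to the fourth restores the antineutrinos, as seen in the outer transition of Ref.~\cite{MKMS}.

\subsection{Dipole Modes of the Crossing}\label{dipole}
We return to model C and allow the flavor to depend on $\mathbf v$.
Let $\rho_{\mathbf v}$ be a test neutrino in direction $\mathbf v$.
If $\rho_{q\mathbf v}-\rho_{\mathbf v}=O(\kappa|\tau_q|)$ initially, this remains true on bounded intervals of $\kappa t$.
The limit $\delta\to0$ of the homogeneous Eq.~(\ref{multi}) at fixed $V$ then follows as in Eqs.~(\ref{Y}) and (\ref{blocks}):
\begin{equation}
i\dot\rho_{\mathbf v}=[h_{\mathbf v},\rho_{\mathbf v}],\qquad
i\dot J_{\mathbf v}=[h_{\mathbf v},J_{\mathbf v}]+[K,\rho_{\mathbf v}],\qquad
\Tr\rho_{\mathbf v}J_{\mathbf v}=V,\qquad Q_{\mathbf v}J_{\mathbf v}Q_{\mathbf v}=0 .
\label{limit}
\end{equation}
The isotropic state with $\rho=\rho_*$ and $h_\perp=0$ is stationary.
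We drop the stars in this subsection.

Choose a real orthonormal basis $f_1,f_2$ of the range of $Q$, with $Q\Pi\psi=\sqrt{p(1-p)}\,f_1$.
The background has
\begin{equation}
J=V\rho+u\psi^\dagger+\psi u^\dagger,\qquad u=-\lambda\sqrt{p(1-p)}\,f_1 .
\end{equation}
In this basis $A\equiv\psi^\dagger h\psi-QhQ$ is diagonal, with entries
\begin{equation}
a_1=V+\lambda(2p-1)=\eta/\lambda,\qquad a_2=V+\lambda p .
\end{equation}

Denote perturbations by hats.
A perturbation independent of $\mathbf v$ has $\hat h=g\hat J$ with $g=1$.
One proportional to a component of $\mathbf v$ has $g=-1/3$.
Write $\hat\rho=\xi\psi^\dagger+\psi\xi^\dagger$ with $\xi\perp\psi$, and $\chi=Q\hat J\psi$.
The constraints in Eq.~(\ref{limit}) fix the other blocks, $\psi^\dagger\hat J\psi=-2\,\mathrm{Re}\,u^\dagger\xi$ and $Q\hat JQ=\xi u^\dagger+u\xi^\dagger$.
The linearized equations are
\begin{equation}
\begin{aligned}
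i\dot\xi&=-A\xi+g\chi,\\
i\dot\chi&=(gV-A)\chi+\left[\Lambda+\eta(p-Q\Pi Q)\right]\xi+g\left[|u|^2\xi+u\,(u^\dagger\xi+2\xi^\dagger u)\right].
\end{aligned}
\end{equation}
Here we used $QKQ-\psi^\dagger K\psi=\Lambda+\eta(p-Q\Pi Q)$ on the range of $Q$.

We eliminate $\chi$, write $\xi=\xi_R+i\xi_I$, and use $Va_1+\eta(2p-1)=a_1^2$ and $Va_2+\eta p=a_2^2-|u|^2$.
The result is
\begin{equation}
\ddot\xi_R+G\dot\xi_I=\mathcal D_R\,\xi_R,\qquad \ddot\xi_I-G\dot\xi_R=\mathcal D_I\,\xi_I,
\label{gyro}
\end{equation}
with
\begin{equation}
G=2A-gV,\qquad
\mathcal D_I=-g\Lambda+(1-g)\begin{pmatrix}a_1^2&0\\0&a_2^2+g|u|^2\end{pmatrix},\qquad
\mathcal D_R=\mathcal D_I-4g^2|u|^2f_1f_1^T .
\end{equation}
For $g=1$ both $\mathcal D$ matrices are negative definite and the state is stable, in agreement with Eq.~(\ref{coercive}).

Now take $g=-1/3$.
The entry $G_{11}=\frac73V+2\lambda(2p-1)$ changes sign during the transition, so there is a point where $V=\frac67\lambda(1-2p)$ and $G_{11}=0$.

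With two flavors only the $f_1$ components are present, and a mode $e^{\Gamma t}$ satisfies
\begin{equation}
(\Gamma^2-\mathcal D_R)(\Gamma^2-\mathcal D_I)+G^2\Gamma^2=0,\qquad \Lambda=\frac{\kappa^2\sin2\theta}{2\sqrt{p(1-p)}} .
\end{equation}
At $G=0$ there is a root $\Gamma^2=\mathcal D_I\ge\frac13\kappa^2\sin2\theta$.
There is also a positive root wherever $\mathcal D_R<0$.
For $\lambda\gg\kappa$ this condition becomes $[4p(1-p)]^{3/2}>3\kappa^2\sin2\theta/\lambda^2$, which covers nearly the whole transition.

With three flavors we must show that the coupling to $f_2$ cannot restore stability at $G_{11}=0$.
At that point $a_2=\lambda(6-5p)/7$ and $G_{22}=2\lambda(1-p)>0$.
Choose the unit of time so that $G_{22}=1$, and write for $j=R,I$
\begin{equation}
\mathcal D_j=\begin{pmatrix}d_j&b\\b&c\end{pmatrix},\qquad t_j=c+d_j,\qquad \Delta_j=cd_j-b^2,\qquad d_R\le d_I .
\end{equation}
Positivity of $\Lambda$ gives $d_I>0$ and, with $s=p/(1-p)$,
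\begin{equation}
y_I\equiv\frac{\Delta_I}{d_I}>\frac43\left(a_2^2-\frac{|u|^2}3\right)=\frac13\left[\frac{(6+s)^2}{49}-\frac s3\right]\ge\frac{23}{108}>0.21 .
\label{schur}
\end{equation}
The minimum is at $s=13/6$.
The characteristic polynomial of Eq.~(\ref{gyro}) is
\begin{equation}
(\Gamma^4-t_R\Gamma^2+\Delta_R)(\Gamma^4-t_I\Gamma^2+\Delta_I)+\Gamma^2(\Gamma^2-d_R)(\Gamma^2-d_I).
\end{equation}

Suppose no mode grows.
Then all four roots in $\Gamma^2$ are real and nonpositive, so every coefficient is nonnegative:
\begin{equation}
t_R+t_I\le1,\qquad d_R+d_I\le t_Rt_I+\Delta_R+\Delta_I,\qquad t_R\Delta_I+t_I\Delta_R\le d_Rd_I,\qquad \Delta_R\ge0 .
\label{coeffs}
\end{equation}
The last two conditions imply $d_R>0$.
With $y_R=\Delta_R/d_R$ we have $0\le y_R\le y_I\le c$.
The first condition gives $t_Rt_I\le(t_R+t_I)/4$, so the second and third imply
\begin{align}
d_R\left(\tfrac34-y_R\right)+d_I\left(\tfrac34-y_I\right)&\le\tfrac12c,\label{inB}\\
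c\left(y_I/d_R+y_R/d_I\right)&\le1-y_R-y_I .\label{inC}
\end{align}
Equation (\ref{inC}) gives $d_R\ge cy_I/(1-y_I)$.
Together with $2c+2d_R\le1$, this yields $c\le(1-y_I)/2\le0.395$.

Let $r=d_I/d_R\ge1$.
The identity $r(c-y_I)=c-y_R$ then implies $r(0.395-y_I)\ge0.395-y_R$, and hence $0.185\,r\ge0.395-y_R$.
Multiplying Eqs.~(\ref{inB}) and (\ref{inC}), and dropping the nonnegative term $y_R(\frac34-y_R)/r$, gives
\begin{equation}
r\,y_I\left(\tfrac34-y_I\right)+y_I\left(\tfrac54-2y_R\right)+\tfrac54y_R\le\tfrac12 .
\end{equation}
For $0.21\le y_I\le0.395$ we have $y_I(\frac34-y_I)\ge0.1134$.
The left side is therefore at least
\begin{equation}
\frac{0.1134}{0.185}(0.395-y_R)+0.21\left(\tfrac54-2y_R\right)+\tfrac54y_R\ge0.504+0.21\,y_R>\tfrac12 .
\end{equation}
This contradiction shows that a growing mode exists.
The roots are continuous in $V$, so the mode persists on an open interval.
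This proves result (\ref{r3}).

\subsection{Growth Rate for Arbitrary Spectra}\label{growth}
Consider the states in result (\ref{r4}), for which $\mathbf H_q\times\mathbf P_q=0$.
In Eq.~(\ref{multi}) we perturb the potential by $v_x\mathbf X\,e^{\Gamma t+ikz}$, where $x$ and $z$ now denote spatial directions.
We take $\Gamma>0$ of order $\sqrt\mu$, and $k=O(\sqrt\mu)$.
With $\Gamma_v=\Gamma+ikv_z$, the response is
\begin{equation}
\hat{\mathbf P}_{q\mathbf v}=v_x(\Gamma_v-\mathbf H_q\times)^{-1}(\mathbf X\times\mathbf P_q).
\end{equation}
Its averages against $1$, $v_y$ and $v_z$ vanish.
Self-consistency thus requires only $\mathbf X=-\int\frac{d\mathbf v}{4\pi}v_x\int\hat{\mathbf P}_{q\mathbf v}\,dw$.
This $3\times3$ system is real, by the symmetry $v_z\to-v_z$.

The operator $\mathbf H_q\times$ is antisymmetric.
The resolvent therefore equals $\Gamma_v^{-1}+\Gamma_v^{-2}\mathbf H_q\times$, up to a remainder of norm at most $|\mathbf H_q|^2/\Gamma^3$.
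Using $\mathbf J=-\lambda\mathbf e_3+\mathbf h$, we find
\begin{equation}
\left[1+\lambda I_1\,\mathbf e_3\times{}+I_2\,\mathcal K+O(\mu^{-1/2})\right]\mathbf X=0,
\label{matrix}
\end{equation}
where
\begin{equation}
I_j=\int\frac{d\mathbf v}{4\pi}\frac{v_x^2}{\Gamma_v^j},\qquad
\mathcal K\mathbf X=\int\mathbf H_q\times(\mathbf X\times\mathbf P_q)\,dw .
\end{equation}
Here $\lambda I_1$ is positive and of order $\sqrt\mu$, while $I_2\mathcal K=O(1)$.
The determinant of Eq.~(\ref{matrix}) is thus
\begin{equation}
(\lambda I_1)^2\left[1+I_2\,\mathcal K_{33}+O(\mu^{-1/2})\right].
\label{det}
\end{equation}

Let $\perp$ denote components normal to $\mathbf e_3$.
Since $\mathbf J_\perp=\mathbf h_\perp$, the spectra enter through one number,
\begin{equation}
\mathcal K_{33}=\int\mathbf H_{q\perp}\cdot\mathbf P_{q\perp}\,dw=W+|\mathbf h_\perp|^2=W+O(1).
\end{equation}
An integration by parts gives
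\begin{equation}
I_2=\frac14\int_{-1}^1\frac{(1-v^2)\,dv}{(\Gamma+ikv)^2}=\frac12\int_{-1}^1\frac{v^2\,dv}{\Gamma^2+k^2v^2}
=\frac1{k^2}\left(1-\frac\Gamma k\arctan\frac k\Gamma\right).
\end{equation}
This decreases strictly from $1/k^2$ to zero as $\Gamma$ increases, and equals $1/3\Gamma^2$ at $k=0$.

If $W<0$ and $k^2<|W|$, the exact determinant therefore changes sign within a relative distance $O(\mu^{-1/2})$ of the root of $|W|I_2=1$.
That root is Eq.~(\ref{rate}).
For a homogeneous isotropic perturbation the same calculation applies with $I_j$ replaced by $-\Gamma^{-j}$.
It gives a root at $\Gamma^2\simeq W$ when $W>0$.
This proves result (\ref{r4}).

The minimum of model M meets these hypotheses when $|V|<\lambda<\mu+\bar\mu$.
There $\mathbf P$ and $\bar{\mathbf P}$ are not collinear in the limit.
The vectors $\mathbf h+\omega\mathbf B$ and $\mathbf h-\omega\mathbf B$ lie along them and differ by $2\omega\mathbf B$, which forces $\mathbf h=O(\omega)$.
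With $\varphi=\bar\varphi=\pi$ we get $W\simeq-2\mu\omega X\sin2\theta$, and so at $k=0$
\begin{equation}
\Gamma^2\simeq\tfrac43\,\mu\,\omega\sin2\theta\,\sqrt{p(1-p)},
\label{mono}
\end{equation}
with $p$ from Eq.~(\ref{MFMformula}).
The rate is the same in both hierarchies.

We can compare this with the isotropic example of Ref.~\cite{PST}.
In our notation it has $\mu=6000\,e^{-t/10\,{\rm km}}\ {\rm km}^{-1}$, $\bar\mu=4\mu/3$, $\lambda=1000\ {\rm km}^{-1}$, $\omega=1\ {\rm km}^{-1}$ and $\theta=0.15$.
The resonance begins at $0.23\times10^{-4}$~s.
A dipole seed of $10^{-22}$ is reported to interrupt it at $0.33\times10^{-4}$~s, which is 3~km later.
At 0.75, 1.5, 2.25 and 3~km after the onset, Eq.~(\ref{mono}) gives $\Gamma\approx15.4$, $17.3$, $18.1$ and $18.4\ {\rm km}^{-1}$.
Near the onset $\Gamma$ rises as the fourth root of the distance.
Over the 3~km this gives $\int\Gamma\,dt\approx49$, to be compared with $\ln10^{22}\approx51$.
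Integrating an instantaneous rate is an estimate, and we offer it only as a check.

\section{Ramifications for Nucleosynthesis}\label{nucleo}
For thermal spectra, Eq.~(\ref{main}) implies that both capture rates on free nucleons are multiplied by the same factor $p_*(V)$, within the stated error.
The single angle crossing thus switches off the captures without changing their ratio at leading order.
Removing the captures on neutrons is what strengthened the $r$-process in Ref.~\cite{MKMS}.

The total exposure also has a closed form.
From $dV=d\eta/\lambda-2\lambda\,dp_*$ and $p_*\,d\eta=dx$ we have $p_*\,dV=d(x/\lambda-\lambda p_*^2)$.
As $V_i\to-\infty$, the initial eigenvalue is $x=\lambda V_i+\lambda^2+K_{ee}+o(1)$.
Hence
\begin{equation}
\int_{V_i}^\infty p_*\,dV=V_{\rm cut}-V_i+o(1),\qquad V_{\rm cut}=\frac{x_\infty-K_{ee}}\lambda .
\end{equation}
For matter that sees $V$ change uniformly and the unoscillated rates stay constant, the transition gives the same exposure as a sharp cutoff at $V_{\rm cut}$.
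With two flavors $V_{\rm cut}=\kappa^2\cos2\theta/\lambda$.

Results (\ref{r3}) and (\ref{r4}) limit the use of this prescription.
The single angle gas follows Eq.~(\ref{closed}) when $\kappa T$ is large, but the integrated dipole growth rate is proportional to the same number $\kappa T$.
Yields based on complete conversion therefore rely on a solution that is unstable even when the background is exactly isotropic.

\section{Conclusions and Remarks}\label{conclusions}
We have solved the transition found numerically in Ref.~\cite{MKMS}, for three flavors and continuous spectra, in the limit of a dense gas and a slow crossing.
The survival probability is Eq.~(\ref{closed}), and Eq.~(\ref{main}) bounds the departure from it for a gas emitted in the electron flavor.
The cancellation formula and the synchronized MSW effect are two limits of this solution.
For two flavors and one energy, the standard and symmetric resonances follow a single nondegenerate minimum at all densities.

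We have also shown that the loss of isotropy seen in the examples of Ref.~\cite{PST} is general.
The three flavor solution meets a dipole instability at every matter density.
For two flavor states with canceling potentials, one spectral moment fixes the growth rate and a band of unstable wave numbers.

These results have limits.
The bound (\ref{main}) is asymptotic, and it assumes constant $\lambda$ and bounded $\omega T$ across the crossing.
We have not evaluated its constants, which may be large because the solar mass splitting is small.
Our stability analysis is linear and does not determine the flavor content after the instability saturates.
Finally, a real disk is anisotropic and can also host fast and collisional instabilities \cite{WT,Froustey}.
Finding the final flavor content there still requires multi-angle transport, for which Eqs.~(\ref{closed}) and (\ref{rate}) provide analytic tests.

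\end{document}
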